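\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\DeclareMathOperator{\conv}{conv}

\title{Residue Classes and Ehrhart Theory of Denominator 2 Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamm, Hofscheier and Kasprzyk showed that, with finitely many exceptions, the boundary and interior point counts of a denominator 2 polygon \(P\) and of \(2P\) obey one of four systems of linear conditions.
We give a short proof by sorting the half-integral points of \(P\) into classes modulo \(\ZZ^2\) and applying Pick's theorem to the convex hull of each class.
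The proof needs no computer and finds all the exceptions.
They are two triangles, neither of which has an interior lattice point.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polygon} is a two-dimensional convex hull of finitely many points of \(\RR^2\).
Elements of \(\ZZ^2\) are \emph{lattice points} and elements of \(\frac12\ZZ^2\) are \emph{half-integral points}, so every lattice point is half-integral.
A polygon is a \emph{lattice polygon} if its vertices lie in \(\ZZ^2\), and has \emph{denominator 2} if they lie in \(\frac12\ZZ^2\).
Two polygons are \emph{equivalent} if they are related by a map \(v \mapsto Av+u\) with \(A \in \mathrm{GL}_2(\ZZ)\) and \(u \in \ZZ^2\).
We write \(b(P)\) and \(i(P)\) for the numbers of lattice points on the boundary and in the interior of \(P\).
Thus \(b(2P)\) and \(i(2P)\) count the boundary and interior half-integral points of \(P\).

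The Ehrhart polynomial of a lattice polygon is encoded by the pair \((b(P),i(P))\), and the possible pairs are known from the work of Scott \cite{Scott}.
In denominator 2 the same role is played by the tuple \((b(P),i(P),b(2P),i(2P))\).
The study of this case was begun by Herrmann \cite{Herrmann}.
Bohnert \cite{Bohnert} determined which polynomials occur when the quasi-period collapses, and Bohnert and Springer \cite{BS} gave sharp bounds for the area.
Hamm, Hofscheier and Kasprzyk \cite[Theorem~1.3]{HHK} proved that, up to equivalence, only finitely many denominator 2 polygons fail all of the conditions (a)--(d) below.
In this paper we give an elementary proof of their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let \(P\) be a denominator 2 polygon which is equivalent to neither of the triangles
\[
T_1 \coloneqq \conv\left((-\tfrac12,1),(1,\tfrac12),(\tfrac12,-\tfrac12)\right), \qquad
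T_2 \coloneqq \conv\left((0,0),(\tfrac32,0),(0,\tfrac32)\right).
\]
Then one of the following holds:
\begin{enumerate}[(a)]
    \item \(i(P)=0\), \(i(2P)=0\) and \(b(2P) \geq \max(3,2b(P))\);
    \item \(b(P)=0\), \(i(P)=0\), \(b(2P)=4\) and \(i(2P)>0\);
    \item \(i(P)=0\), \(i(2P)>0\), \(b(P)>0\), \(\max(3,2b(P)) \leq b(2P) \leq 2b(P)+4\) and \(b(2P) \leq 2i(2P)+6\);
    \item \(i(P)>0\), \(b(2P) \geq \max(3,2b(P))\), \(i(2P) \geq b(P)+2i(P)-1\) and
    \begin{equation}\label{eq:main}
    b(2P)+i(2P) \leq 2b(P)+6i(P)+7.
    \end{equation}
\end{enumerate}
\end{theorem}

The tuples of \(T_1\) and \(T_2\) are \((0,0,3,3)\) and \((3,0,9,1)\), so both triangles must be excluded.
They were found in \cite{HHK} by a computer enumeration, and that paper also lists polygons attaining every tuple allowed by (a), (b) or (c).

The main difficulty is inequality~\eqref{eq:main}.
In \cite{HHK} it is proved by slicing \(P\) in a direction of minimal lattice width and estimating the slices by means of the second width.
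That argument leaves a finite but undetermined set of possible exceptions, and Theorem~\ref{thm:main} shows that there are none.
The closest other result is the area bound \cite[Theorem~1.4]{BS}, also proved by slicing, which gives \(b(2P)+2i(2P) \leq 2b(P)+12i(P)+10\) for non-lattice \(P\) with \(i(P) \geq 2\).
This yields \eqref{eq:main} when \(b(2P)-2b(P) \leq 5\), but that difference is unbounded.

We count by residue class instead.
The non-lattice half-integral points of \(P\) fall into three classes modulo \(\ZZ^2\).
If we triangulate the points of one class, then every triangle has a lattice point at the midpoint of one of its edges.
This bounds the size of the class, and the three bounds add up to \eqref{eq:main}.
The same bounds replace the enumeration when \(i(P)=0\).
The only results we quote are Pick's theorem and, for the last inequality in (c), Scott's inequality.

In Section~\ref{sec:classes} we bound the number of points in a single class.
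In Section~\ref{sec:bounds} we sum these bounds and prove Theorem~\ref{thm:main}, first for polygons with zero interior points and then for the rest.

\section{Classes of Half-Integral Points}
\label{sec:classes}

Throughout, \(P\) is a denominator 2 polygon, and we abbreviate \(b \coloneqq b(P)\) and \(i \coloneqq i(P)\).
Interiors are taken in \(\RR^2\), so a line segment has empty interior.
We call \(P\) \emph{thin} if it is equivalent to a subset of \([0,1] \times \RR\).
A thin polygon has \(i=0\).

A \emph{class} is one of the four cosets of \(\ZZ^2\) in \(\frac12\ZZ^2\).
Two half-integral points are in the same class exactly when their midpoint is half-integral.
The letter \(\alpha\) always denotes one of the three \emph{non-trivial} classes, that is, those other than \(\ZZ^2\).
Let \(P_\alpha \coloneqq \conv(P \cap \alpha)\), as in Figure~\ref{fig:hulls}, and write
\begin{itemize}
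    \item \(n_\alpha\) for the number of points of \(\alpha\) in \(P\), or equivalently in \(P_\alpha\),
    \item \(m_\alpha\) for the number of points of \(\alpha\) in the interior of \(P_\alpha\),
    \item \(i_\alpha\) for the number of lattice points in the interior of \(P_\alpha\) and
    \item \(b_\alpha\) for the number of lattice points of \(P_\alpha\) which lie on the boundary of \(P\).
\end{itemize}
From the definitions, \(i_\alpha \leq i\), the set \(P_\alpha\) contains at most \(i+b_\alpha\) lattice points, and
\begin{equation}\label{eq:total}
b(2P)+i(2P) = b+i+\sum_\alpha n_\alpha.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.6cm]
\draw[fill=gray!35] (1,0) -- (1,2) -- (-1,0) -- (-1,-2) -- cycle;
\draw[dashed] (-1,0) -- (1,0);
\draw[fill=gray!35] (7,1) -- (9,1) -- (7,-1) -- (5,-1) -- cycle;
\draw[dashed] (7,-1) -- (7,1);
\draw[fill=gray!35] (15,1) -- (13,1) -- (13,-1) -- (15,-1) -- cycle;
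\draw[dashed] (13,-1) -- (15,1);
\foreach \s in {0,7,14}{
  \begin{scope}[shift={(\s,0)}]
  \draw[thick] (2,1) -- (1,2) -- (-1,1) -- (-2,-1) -- (-1,-2) -- (1,-1) -- cycle;
  \foreach \x in {-2,...,2}{\foreach \y in {-2,...,2}{\fill (\x,\y) circle (0.7pt);}}
  \foreach \x in {-2,0,2}{\foreach \y in {-2,0,2}{\node at (\x,\y) {\(\times\)};}}
  \end{scope}
}
\end{tikzpicture}
\caption{The three sets \(P_\alpha\), triangulated, for a hexagon with tuple \((0,1,6,7)\). This hexagon gives equality in \eqref{eq:main}. Lattice points are marked by crosses.}
\label{fig:hulls}
\end{figure}

We begin with the boundary of \(P\).
The first part of the next lemma is the argument of \cite[Proposition~6.8]{HHK}.

\begin{lemma}\label{lem:boundary}
Half-integral points which are consecutive along the boundary of \(P\) lie in different classes, and so \(b(2P) \geq \max(3,2b)\).
Moreover, \(\sum_\alpha b_\alpha \leq b\).
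\end{lemma}
\begin{proof}
The vertices of \(P\) are half-integral, so \(b(2P) \geq 3\) and two consecutive half-integral boundary points lie on a common edge.
Their midpoint is not half-integral, so their classes differ.
In particular, at most half of the half-integral boundary points are lattice points.

Now let \(v\) be a lattice point on the boundary of \(P\), and fix a supporting line \(L\) of \(P\) through \(v\).
If \(v \in P_\alpha\), then \(v\) is a convex combination of points of \(P \cap \alpha\) lying on \(L\), so \(L\) meets \(\alpha\).
The half-integral points of \(L\) are \(v+\ZZ u\) for some \(u \in \frac12\ZZ^2\), so \(L\) meets at most one non-trivial class.
Hence \(v\) is counted by at most one \(b_\alpha\).
\end{proof}

\begin{definition}
The class \(\alpha\) is \emph{regular} if
\begin{equation}\label{eq:regular}
n_\alpha+m_\alpha \leq i+i_\alpha+b_\alpha+2,
\end{equation}
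and \emph{irregular} otherwise.
\end{definition}

The following result shows that irregular classes occur only in narrow polygons.

\begin{proposition}\label{prop:irregular}
Suppose that \(P\) is not thin and that \(\alpha\) is irregular.
Then \(i>0\), \(n_\alpha \leq 2i+2\) and \(P\) is equivalent to a subset of \([-\frac12,\frac32] \times \RR\).
\end{proposition}

The proof rests on a double count.
Recall Pick's theorem \cite{Pick}: a lattice polygon \(Q\) has area \(i(Q)+\frac12b(Q)-1\).
We combine it with the well-known fact that the edges of a lattice triangle of area \(\frac12\) represent all three non-zero vectors modulo 2.
Joswig and Ziegler \cite{JZ} count edges by these three types in their study of foldable triangulations.

\begin{lemma}\label{lem:pick}
If \(\alpha\) is irregular, then \(n_\alpha \geq i+3\) and \(P_\alpha\) is a segment of a line which contains no lattice points.
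\end{lemma}
\begin{proof}
Suppose that \(P_\alpha\) is two-dimensional, and triangulate it using all points of \(P \cap \alpha\) as vertices.
By Pick's theorem for the translated lattice \(\alpha\), each triangle has area \(\frac12\) and there are \(n_\alpha+m_\alpha-2\) triangles.
Each one has vertices \(p\), \(p+e_1\), \(p+e_2\) for some \(p \in \alpha\) and some basis \(e_1,e_2\) of \(\ZZ^2\).
The midpoints of its edges,
\[
p+\tfrac12e_1, \qquad p+\tfrac12e_2, \qquad p+\tfrac12(e_1+e_2),
\]
represent the three classes other than \(\alpha\), so one of them is a lattice point.
A lattice point arises in this way from at most two triangles, and from at most one if it lies on the boundary of \(P_\alpha\).
Therefore
\[
n_\alpha+m_\alpha-2 \leq |P_\alpha \cap \ZZ^2|+i_\alpha \leq i+b_\alpha+i_\alpha,
\]
which contradicts irregularity.

Hence \(P_\alpha\) has empty interior and \(m_\alpha=i_\alpha=0\).
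Irregularity now reads \(n_\alpha \geq i+b_\alpha+3\), and in particular \(P_\alpha\) is a segment.
The half-integral points of the line it spans alternate between \(\alpha\) and one other class.
If that class were \(\ZZ^2\), then \(P_\alpha\) would contain \(n_\alpha-1>i+b_\alpha\) lattice points, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irregular}]
By Lemma~\ref{lem:pick} we may choose coordinates in which \(P_\alpha\) is a segment of length \(n_\alpha-1\) on the line \(x=\frac12\).
Let \(v\) be a vertex of \(P\) at the greatest distance \(h \in \frac12\ZZ\) from this line.
After a reflection, \(v\) lies on \(x=\frac12+h\), and \(h \geq 1\) because \(P\) is not thin.
For \(0<t<h\), the triangle \(\conv(P_\alpha,v)\) meets the line \(x=\frac12+t\) in a segment \(S_t\) of length
\[
(n_\alpha-1)\left(1-\tfrac{t}{h}\right),
\]
whose relative interior lies in the interior of \(P\).

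The segment \(S_{1/2}\) lies on \(x=1\) and has at most \(i\) lattice points in its relative interior.
So its length is at most \(i+1\), with equality only if its endpoints are lattice points.
If \(n_\alpha \geq 2i+3\), this forces \(h=1\) and equality.
Then the midpoint of \(v\) and an endpoint of \(P_\alpha\) is a lattice point, so \(v \in \alpha\).
This is impossible as \(v \notin P_\alpha\).
Thus \(i+3 \leq n_\alpha \leq 2i+2\), which gives \(i \geq 1\) and \(n_\alpha \geq 4\).

If \(h \geq \frac32\), then \(S_1\) has length at least \(3 \cdot \frac13=1\).
It lies on \(x=\frac32\), so it contains a point of \(\alpha\) outside \(P_\alpha\), which is again impossible.
Hence \(h=1\) and \(P \subseteq [-\frac12,\frac32] \times \RR\).
\end{proof}

\section{Bounds on Boundary and Interior Points}
\label{sec:bounds}

In this section we prove Theorem~\ref{thm:main}.
Lemma~\ref{lem:boundary} supplies the bound \(b(2P) \geq \max(3,2b)\) in every case.
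In particular, (a) holds whenever \(i=i(2P)=0\).

\subsection{Polygons With Zero Interior Points}

Suppose that \(i=0\) and \(i(2P)>0\).
We first bound \(b(2P)\) from above.
For thin polygons we argue as in \cite[Proposition~6.1]{HHK}.

\begin{proposition}\label{prop:hollow}
If \(i=0\) and \(i(2P)>0\), then \(b(2P) \leq 2b+4\).
\end{proposition}
\begin{proof}
Suppose that \(P \subseteq [0,1] \times \RR\).
Since \(i(2P)>0\), the line \(x=\frac12\) meets the interior of \(P\), so it meets the boundary in only two points.
On each of the lines \(x=0\) and \(x=1\) every second half-integral point is a lattice point, so together they contain at most \(2b+2\) half-integral points of \(P\).
This proves the bound for thin polygons.

If \(P\) is not thin, then every \(\alpha\) is regular by Proposition~\ref{prop:irregular}.
As \(i_\alpha=i=0\), this gives
\begin{equation}\label{eq:hollow}
n_\alpha \leq b_\alpha+2.
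\end{equation}
By \eqref{eq:total} and Lemma~\ref{lem:boundary} we get \(b(2P)+i(2P) \leq 2b+6\), which suffices when \(i(2P) \geq 2\).
Otherwise \(P\) has a single interior half-integral point \(z\).
No other point of \(P\) lies in the class \(\alpha\) of \(z\), since its midpoint with \(z\) would be a second interior half-integral point.
So \(n_\alpha=1\) and \eqref{eq:hollow} is strict for this class, giving \(b(2P)+1 \leq 2b+5\).
\end{proof}

It follows that (b) or (c) holds, unless either \(b=0\) and \(b(2P)=3\), or \(b(2P)>2i(2P)+6\).
We show that these two cases give \(T_1\) and \(T_2\).

\begin{proposition}\label{prop:T1}
If \(b=i=0\), \(i(2P)>0\) and \(b(2P)=3\), then \(P\) is equivalent to \(T_1\).
\end{proposition}
\begin{proof}
The polygon \(P\) is a triangle, and by Lemma~\ref{lem:boundary} it has one vertex in each non-trivial class.
If \(P\) were contained in \([0,1] \times \RR\), then \(i(2P)>0\) would force a vertex on each of the lines \(x=0\) and \(x=1\), and both would lie in \((0,\frac12)+\ZZ^2\).
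So \(P\) is not thin, and \eqref{eq:hollow} gives \(n_\alpha \leq 2\).
The set \(Z\) of interior half-integral points therefore has at most one point in each non-trivial class, and \(|Z| \leq 3\).

Define \(\sigma \colon Z \to Z\) by sending \(z\) to the midpoint of \(z\) and the vertex in its class, so that \(2\sigma(z)-z\) is a vertex.
This map has no fixed point.
It cannot exchange two points \(z\) and \(z'\), since they would then lie on the edge joining \(2z'-z\) to \(2z-z'\).
Hence \(\sigma\) is a cycle \(z_1 \mapsto z_2 \mapsto z_3 \mapsto z_1\), and
\[
P=\conv(2z_2-z_1,\ 2z_3-z_2,\ 2z_1-z_3).
\]
In particular \(z_1,z_2,z_3\) are not collinear.
The triangle they span lies in the interior of \(P\), so it contains no other half-integral point, and \(2(z_3-z_2)\), \(2(z_3-z_1)\) is a basis of \(\ZZ^2\).
The point \(z_1+z_2-z_3\) is a lattice point, because the three non-trivial classes sum to zero.
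With this origin and this basis we have \(z_1=(\frac12,0)\), \(z_2=(0,\frac12)\) and \(z_3=(\frac12,\frac12)\), so \(P=T_1\).
\end{proof}

The second exception comes from the following classical result.

\begin{theorem}[Scott \cite{Scott}]\label{thm:scott}
A lattice polygon \(Q\) with \(i(Q)>0\) satisfies \(b(Q) \leq 2i(Q)+6\), unless it is equivalent to \(\conv((0,0),(3,0),(0,3))\).
\end{theorem}

\begin{proposition}\label{prop:T2}
If \(i=0\), \(i(2P)>0\) and \(b(2P)>2i(2P)+6\), then \(P\) is equivalent to \(T_2\).
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:scott} applied to \(2P\), we may assume that \(P=T_2+u\) with \(u \in \frac12\ZZ^2\).
The three vertices and the interior point \((\frac12,\frac12)+u\) represent all four classes.
Since \(i=0\), one of the vertices is a lattice point.
The two edge vectors at any vertex are \(\frac32\) times a basis of \(\ZZ^2\), so \(P\) is equivalent to \(T_2\).
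\end{proof}

This proves Theorem~\ref{thm:main} when \(i=0\).

\subsection{Polygons With Interior Points}

It remains to prove the last two inequalities in (d).
Both use the standard fact that non-empty finite sets \(X,Y \subseteq \RR^2\) satisfy
\begin{equation}\label{eq:sumset}
|X+Y| \geq |X|+|Y|-1.
\end{equation}
Indeed, if \(x_1<\dots<x_r\) and \(y_1<\dots<y_s\) are their elements in lexicographic order, then
\[
x_1+y_1<\dots<x_r+y_1<x_r+y_2<\dots<x_r+y_s.
\]
The lower bound on \(i(2P)\) is a count of midpoints, as in \cite[Proposition~6.8]{HHK}, with \eqref{eq:sumset} in place of the subdivision used there.

\begin{proposition}\label{prop:lower}
If \(i>0\), then \(i(2P) \geq b+2i-1\).
\end{proposition}
\begin{proof}
Let \(X\) be the set of interior lattice points of \(P\) and let \(Y=P \cap \ZZ^2\).
Every point of \(X+Y\) is an interior lattice point of \(2P\), and by \eqref{eq:sumset} there are at least \(i+(b+i)-1\) of them.
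\end{proof}

Finally, we prove \eqref{eq:main}, which completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
If \(i>0\), then \(b(2P)+i(2P) \leq 2b+6i+7\).
\end{proposition}
\begin{proof}
By \eqref{eq:total} we must show that \(\sum_\alpha n_\alpha \leq b+5i+7\).

Suppose that all three non-trivial classes are regular.
Let \(U\) be the intersection of the interiors of the three sets \(P_\alpha\), and let \(D=U \cap \ZZ^2\).
An interior lattice point of \(P\) is counted by at most two of the \(i_\alpha\) unless it lies in \(D\), so
\[
\sum_\alpha i_\alpha \leq 2i+|D|.
\]
The convex set \(U\) contains \(\frac12(D+D)\).
Hence it contains at least \(2|D|-1\) half-integral points, by \eqref{eq:sumset} or trivially if \(D\) is empty.
Only \(|D|\) of these are lattice points.
Each of the others lies in some class \(\alpha\) and in the interior of \(P_\alpha\), so
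\[
\sum_\alpha m_\alpha \geq |D|-1.
\]
Summing \eqref{eq:regular} over the three classes and using Lemma~\ref{lem:boundary}, we obtain
\[
\sum_\alpha n_\alpha \leq 3i+(2i+|D|)+b+6-(|D|-1)=b+5i+7.
\]

Now suppose that some class is irregular.
Since \(i>0\), the polygon \(P\) is not thin.
Every \(\alpha\) satisfies
\[
n_\alpha \leq 2i+b_\alpha+2,
\]
by \eqref{eq:regular} if it is regular and by Proposition~\ref{prop:irregular} if it is not.
By the same proposition we may assume that \(P \subseteq [-\frac12,\frac32] \times \RR\).
The points of \(P\) in the class \(\gamma=(0,\frac12)+\ZZ^2\) then lie on the two lines \(x=0\) and \(x=1\).
On each line, consecutive points of \(P \cap \gamma\) are separated by a lattice point of \(P_\gamma\), so this class satisfies the better bound
\[
n_\gamma \leq |P_\gamma \cap \ZZ^2|+2 \leq i+b_\gamma+2.
\]
Adding the three bounds and using Lemma~\ref{lem:boundary} gives \(\sum_\alpha n_\alpha \leq b+5i+6\).
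\end{proof}

\end{document}
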